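\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\Tr{\mathrm{Tr}}
\def\Br{\mathrm{Br}}
\def\cor{\mathrm{cor}}
\def\inv{\mathrm{inv}}
\def\val{\mathrm{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Linear Spaces on Intersections of Two Quadrics:
Unirationality and Weak Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X\subset\mathbf P^N$ be a smooth intersection of two quadrics over a
field $k$ of characteristic not $2$. For $N\ge 2r+4$, the $r$-planes on $X$
form a Fano variety $F_r(X)$. We prove that $F_r(X)$ is separably unirational
over $k$ as soon as it has a $k$-point. Ji and Suzuki proved this for $r=1$
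and for $k=\mathbf R$, and left the general case open. Over a number field,
we prove Colliot-Th\'el\`ene's conjecture for each of these varieties that
has a rational point: the rational points are dense in the Brauer--Manin set.
The missing case was $N=2r+4$, where the statement for $r=0$ is the theorem
of Salberger and Skorobogatov on quartic del Pezzo surfaces. Both results
come from composing reflections in the quadrics of the pencil, which maps all
large symmetric powers of a quadric bundle dominantly to $F_r(X)$.
\end{abstract}

\tableofcontents

\section{Introduction}

One rational point on a quartic del Pezzo surface has two well-known
consequences. The surface is unirational \cite{Ma,Kn}, and over a number
field its rational points are dense in the Brauer--Manin set \cite{SS}. It is
natural to ask whether the same holds when points are replaced by linear
spaces.

Let $X\subset\mathbf P^N$ be a smooth complete intersection of two quadrics
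over a field $k$ of characteristic not $2$, and let $F_r(X)$ be the variety
of $r$-planes on $X$. The maximal linear spaces form a finite scheme or a
torsor under a Jacobian. In all remaining cases, that is for $N\ge 2r+4$, the
variety $F_r(X)$ is Fano. We prove that both statements hold in this whole
range:

\smallskip

{\it If $F_r(X)$ has a $k$-point, then it is separably unirational over $k$.
If moreover $k$ is a number field, then $F_r(X)(k)$ is dense in the
Brauer--Manin set.}

\smallskip

The closest earlier work is that of Ji and Suzuki \cite{JS}. Unirationality
was known for $r=0$, see \cite{Ma,Kn,CSS,BW}. Ji and Suzuki proved it for
$r=1$, and for all $r$ when $k=\mathbf R$ \cite[Theorem 1.4]{JS}. They point
out that for higher $r$ over other fields one meets the difference between
rational points and zero-cycles. They also showed that $F_r(X)$ is rational
when $X$ contains an $(r+1)$-plane over $k$.

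Density in the Brauer--Manin set is conjectured by Colliot-Th\'el\`ene for
all smooth projective rationally connected varieties \cite{CT}. For
$N\ge2r+5$, a rational point on $F_r(X)$ implies weak approximation
\cite[Corollary 3.10]{JS}. For $r\ge1$ and $N\ge 3r+7$, Browning, Chan and
Rome have also proved the Hasse principle \cite{BCR}. These results leave out
the case $N=2r+4$, in which weak approximation can fail (see Example
\ref{ex:failure}). Its first member, $r=0$, is the theorem of Salberger and
Skorobogatov \cite{SS}. For that case Tschinkel and Zhang have recently shown
that the universal torsors with a point are rational \cite{TZ}.

\smallskip

An $r$-plane $L$ on $X$ determines a quadric bundle $Q_L$ over the line, and
$F_r(X)$ is birational to $\mathrm{Sym}^{r+1}Q_L$ \cite[Theorem 1.3]{JS}.
One cannot simply transfer the two statements from $Q_L$. For $N=2r+4$ it is
a conic bundle with $2r+5$ degenerate fibres, and neither statement is known
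for such surfaces in general. Symmetric powers of {\it large} degree are much
easier to handle, and we show that they too control $F_r(X)$. A point of
$Q_L$ defines a {\it reflection} of $L$ in a quadric of the pencil.
Reflections in $d$ different quadrics can be performed simultaneously, which
gives a rational map
$$
\Psi_d:\ \mathrm{Sym}^dQ_L\dashrightarrow F_r(X).
$$
This map is separably dominant for all $d\ge r+1$. Over an infinite field, it
has a rational section for infinitely many $d$.

For maximal linear spaces in $\mathbf P^{2g+1}$, such reflections underlie
the group law of Reid and Donagi \cite{Re,Do}. In that case Dragovi\'c and
Radnovi\'c \cite{DR} treat them as billiard reflections, and use the Double
Reflection Theorem to attach to an effective divisor a trajectory whose end
does not depend on the order of the reflections. The map $\Psi_d$ is the
counterpart of that construction for non-maximal spaces. The approximation of
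zero-cycles of large degree on conic bundles is due to Salberger \cite{Sa},
and the proof in \cite{SS} also passes through zero-cycles.

\smallskip

Section \ref{sec:prelim} fixes the notation and lists the results we quote.
In Section \ref{sec:links} we construct the maps $\Psi_d$ and their sections.
Section \ref{sec:appl} contains the main results, Theorems \ref{th:unirat}
and \ref{th:BM}, followed by a corollary and an example. Section
\ref{sec:concl} says what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pencils of Quadrics and Their Linear Spaces}

Let $V$ be a $k$-vector space of dimension $n=N+1$, and let
$X\subset\mathbf P(V)$ be the smooth complete intersection
$b_0(x,x)=b_\infty(x,x)=0$, where $b_0,b_\infty$ are symmetric bilinear
forms. We also regard these forms as maps $V\to V^*$. Put
$$
b_t=b_0+t\,b_\infty,\qquad s=r+1,\qquad m=n-2s .
$$
Throughout we assume $N\ge2r+4$, which means $m\ge3$. We write $F=F_r(X)$.
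For a field $K\supset k$, a point of $F(K)$ is an $s$-dimensional subspace
$L\subset V_K$ on which $b_0$ and $b_\infty$ vanish.

We use the following standard facts, see \cite{Re} and \cite[Lemma 2.1]{JS}.
The discriminant of the pencil is a binary form of degree $n$ with distinct
roots. The variety $F$ is smooth, projective and geometrically integral, of
dimension $s(m-1)$. Smoothness of $X$ means that no geometric point of $X$
lies in the kernel of a member of the pencil. We denote by $\Delta(t)$ the
monic polynomial proportional to $\det b_t$.

\subsection{Hyperbolic Reduction and Its Symmetric Powers}\label{sec:sym}

Let $L\in F(K)$. If $\Delta(\lambda)\ne0$, let $L^{\perp_\lambda}$ be the
orthogonal of $L$ for $b_\lambda$. The form $b_\lambda$ is nondegenerate on
the $m$-dimensional space $L^{\perp_\lambda}/L$, and defines a smooth quadric
$Q_{L,\lambda}$ of dimension $m-2\ge1$. These quadrics are the fibres of the
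{\it hyperbolic reduction}
$$
Q_L\to\mathbf A^1_K\setminus\{\Delta=0\}.
$$

\begin{definition}
A polynomial $u\in K[t]$ is {\em admissible} if it is monic, separable and
prime to $\Delta$. For such $u$ we put $A_u=K[t]/(u)$, and denote by $\tau$
the class of $t$ and by $\Tr$ the trace from $A_u$ to $K$.
\end{definition}

Admissible polynomials of degree $d$ form an open set $H_d\subset\mathbf A^d$.
Consider the $d$-tuples of points of $Q_L$ lying in distinct fibres. The
symmetric group acts freely on them, and the quotient $Q_L^{(d)}$ is a
smooth, geometrically integral open subset of $\mathrm{Sym}^dQ_L$. The
natural morphism
$$
Q_L^{(d)}\to H_d
$$
is smooth. Its fibre over $u$ is the Weil restriction, from $A_u$ to $K$, of
the quadric $Q_{L,\tau}$. Thus a $K$-point of $Q_L^{(d)}$ is represented by a
pair $(u,y)$, where $y\in V\otimes_k A_u$ satisfies
\begin{equation}\label{eq:y}
b_\tau(y,y)=0,\qquad b_\tau(L,y)=0,
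\end{equation}
and is nonzero modulo $L$ over each field factor of $A_u$. The vector $y$ is
determined up to a unit of $A_u$ and an element of $L\otimes_K A_u$.

A smooth quadric of positive dimension with a point is rational, and Weil
restriction along an \'etale algebra preserves rationality. Hence {\it a
fibre of $Q_L^{(d)}\to H_d$ that has a rational point is rational}.

\subsection{Arithmetic Tools}\label{sec:tools}

Besides the Hasse--Minkowski theorem, we need three results over a number
field $k$. We write $(x,a)$ for the class of a quaternion algebra.

\begin{itemize}
\item[(A)] {\it Strong approximation.} For any place $v_0$, a
finite-dimensional $k$-vector space is dense in the restricted product of its
completions at the places $v\ne v_0$.

\item[(B)] {\it Prescribed Hilbert symbols.} Let $a\in k^*$, let $S$ be a
finite set of places, and let $x_v\in k_v^*$, $v\in S$, satisfy
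$\sum_{v\in S}\inv_v(x_v,a)=0$. By class field theory, there is $x\in k^*$
such that $(x,a)=(x_v,a)$ over $k_v$ for $v\in S$, and $(x,a)=0$ over $k_v$
for $v\notin S$.

\item[(C)] {\it Harari's formal lemma} (\cite[Corollaire 2.6.1]{Ha},
\cite[Theorem 13.4.3]{CS}). Let $Y$ be a smooth, projective, geometrically
integral variety, $Y^\circ$ a dense open subset, and
$\mathcal B\subset\Br\,Y^\circ$ a finite subgroup. Let
$(P_v)\in\prod_vY^\circ(k_v)$ be orthogonal to $\mathcal B\cap\Br\,Y$, and
let $S_1$ be a finite set of places. Then there are a finite set
$S\supset S_1$ and points $P'_v\in Y^\circ(k_v)$, $v\in S$, such that
$P'_v=P_v$ for $v\in S_1$ and $\sum_{v\in S}\inv_v\,\beta(P'_v)=0$ for all
$\beta\in\mathcal B$.
\end{itemize}

\section{Reflections and Links between Linear Spaces}\label{sec:links}

We first describe one reflection, and then an arbitrary number of them.

\subsection{One Reflection}

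Let $L\in F(K)$ and let $y$ represent a $K$-point of $Q_{L,\lambda}$. For
$\ell\in L$ and $c\in K$,
$$
b_t(\ell+cy,\ell+cy)=2(t-\lambda)\,c\,c',\qquad
c'=b_\infty(\ell,y)+\tfrac12\,c\,b_\infty(y,y).
$$
If the linear form $c'$ is not zero, then $X$ cuts $L+Ky$ in the two
hyperplanes $L=\{c=0\}$ and $L'=\{c'=0\}$. We call $L'$ a {\it reflection} of
$L$ in the quadric $b_\lambda$. The next lemma provides enough reflections of
every $L$, however special.

\begin{lemma}\label{lem:span}
Let $K$ be algebraically closed, $L\in F(K)$, and let $\Sigma\subset K$ be a
finite set containing the roots of $\Delta$. Then the linear forms
$b_\infty(\,\cdot\,,y)|_L$, with $y\in Q_{L,\lambda}$ and
$\lambda\notin\Sigma$, span $L^*$.
\end{lemma}

\begin{proof}
Suppose they all vanish at some $\ell\ne0$, and let $\lambda\notin\Sigma$.
Isotropic vectors span $L^{\perp_\lambda}/L$, so $b_\infty\ell$ vanishes on
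$L^{\perp_\lambda}$. This means that $b_\infty\ell\in b_\lambda L$.

Fix $\mu\notin\Sigma$ and put $T=b_\mu^{-1}b_\infty$. Then
$b_\mu\ell=b_\lambda\ell+(\mu-\lambda)b_\infty\ell$ lies in $b_\lambda L$,
and $b_\lambda=b_\mu(1+(\lambda-\mu)T)$. Hence $(1+zT)^{-1}\ell\in L$ for
infinitely many $z$, and therefore identically in $z$. Expanding at $z=0$, we
get $T^j\ell\in L$ for all $j$. So $L$ contains an eigenvector of $T$. This
vector lies in the kernel of a member of the pencil, contrary to the
smoothness of $X$.
\end{proof}

\subsection{General Case}

\subsubsection*{Links and Effective Zero-Cycles}

\begin{definition}
Let $L,L'\in F(K)$ and let $u\in K[t]$ be admissible. A {\em $u$-link from
$L$ to $L'$} is a $K$-vector space $W$ with linear maps $\pi:W\to V_K$ and
$c,c':W\to A_u$ such that
\begin{equation}\label{eq:link}
b_t(\pi w,\pi w)=2\,\Tr\bigl((t-\tau)\,c(w)\,c'(w)\bigr)
\quad\text{in }K[t],\text{ for all }w\in W,
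\end{equation}
the maps $c$ and $c'$ are surjective, and $\pi$ induces isomorphisms
$\ker c\to L$ and $\ker c'\to L'$.
\end{definition}

A reflection is a $(t-\lambda)$-link. We allow $u=1$, which gives the trivial
link from $L$ to itself. Exchanging $c$ and $c'$ reverses a link.

\begin{lemma}\label{lem:frame}
Let $L\in F(K)$, let $u$ be admissible, and let $y$ satisfy
{\rm(\ref{eq:y})}. Put
$$
W=L\oplus A_u,\qquad \pi(\ell,\alpha)=\ell+\Tr(\alpha y),\qquad
c(\ell,\alpha)=\alpha .
$$
Then exactly one linear map $c':W\to A_u$ satisfies {\rm(\ref{eq:link})}.
\end{lemma}

\begin{proof}
By Galois descent we may assume $u=\prod_{j=1}^d(t-\lambda_j)$. Then
$A_u=K^d$, with basis of idempotents $e_j$, and $y=(y_1,\dots,y_d)$ with
$y_j=\pi(e_j)$. Write $c'=(c'_1,\dots,c'_d)$. The polarized form of
(\ref{eq:link}) is automatic on $L\times L$, and on the other pairs it reads
\begin{equation}\label{eq:polar}
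\begin{aligned}
b_t(\ell,y_j)&=(t-\lambda_j)\,c'_j(\ell),\\
b_t(y_i,y_j)&=(t-\lambda_i)\,c'_i(e_j)+(t-\lambda_j)\,c'_j(e_i).
\end{aligned}
\end{equation}
Both sides have degree at most one in $t$. In view of (\ref{eq:y}), these
equations have the unique solution
\begin{equation}\label{eq:formula}
c'_j(\ell)=b_\infty(\ell,y_j),\quad
c'_j(e_j)=\frac{b_\infty(y_j,y_j)}2,\quad
c'_j(e_i)=\frac{b_{\lambda_i}(y_i,y_j)}{\lambda_i-\lambda_j}\ \ (i\ne j).
\end{equation}
\end{proof}

Let $\Omega_d\subset Q_L^{(d)}$ be the locus where $c'$ is surjective and
$\pi$ is injective on $\ker c'$. On this locus $\pi(\ker c')$ has dimension
$s$, and by (\ref{eq:link}) it is isotropic for the whole pencil. We put
$$
\Psi_d(u,y)=\pi(\ker c')\in F .
$$
Then $(W,\pi,c,c')$ is a $u$-link from $L$ to $\Psi_d(u,y)$.

These definitions do not depend on the representative $y$. Indeed, replace
$y$ by $\gamma y+\ell_0$, with $\gamma\in A_u^*$ and
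$\ell_0\in L\otimes A_u$. Then $\pi$ and $c'$ are replaced by $\pi\phi$ and
$\gamma c'\phi$, where $\phi$ is the automorphism
$(\ell,\alpha)\mapsto(\ell+\Tr(\alpha\ell_0),\gamma\alpha)$ of $W$.

Locally on the variety of ordered $d$-tuples, the vectors $y_j$ can be chosen
regular, and then the expressions (\ref{eq:formula}) are regular. The
construction is symmetric in the $d$ points. Therefore $\Omega_d$ is open,
and $\Psi_d:\Omega_d\to F_K$ is a morphism defined over $K$.

\begin{lemma}\label{lem:point}
Every $u$-link from $L$ to $L'$ over $K$ is isomorphic to the link of a point
$(u,y)\in\Omega_d(K)$, where $d=\deg u$. In particular, $\Psi_d(u,y)=L'$.
\end{lemma}

\begin{proof}
A linear section of $c$ identifies $W$ with $L\oplus A_u$. The trace form of
$A_u$ is nondegenerate, so $\pi(0,\alpha)=\Tr(\alpha y)$ for a unique $y$.
Over a splitting field of $u$ we have (\ref{eq:polar}), and putting
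$t=\lambda_j$ gives (\ref{eq:y}). Hence $c'$ is given by (\ref{eq:formula}).
If some $y_j$ belonged to $L$, all three expressions in (\ref{eq:formula})
would vanish for this $j$, the last one because
$b_{\lambda_i}(y_i,L)=0$. This contradicts the surjectivity of $c'$. So
$(u,y)$ is a point of $Q_L^{(d)}$, and it lies in $\Omega_d$ by the
definition of a link.
\end{proof}

\subsubsection*{Composition of Links}

Identity (\ref{eq:link}) is preserved if $c$ and $c'$ are exchanged on only
one factor of $A_u$. This symmetry plays the role that the Double Reflection
Theorem has in \cite{DR}.

\begin{proposition}\label{prop:compose}
Let $u_1,u_2\in K[t]$ be coprime admissible polynomials. Suppose there are a
$u_1$-link from $L_0$ to $L_1$ and a $u_2$-link from $L_0$ to $L_2$. Then
there is a $u_1u_2$-link from $L_1$ to $L_2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:point}, the two links come from pairs $(u_1,y_1)$ and
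$(u_2,y_2)$ at $L_0$. We have $A_{u_1u_2}=A_{u_1}\times A_{u_2}$. Apply Lemma
\ref{lem:frame} to $(u_1u_2,(y_1,y_2))$. It gives
$$
W=L_0\oplus A_{u_1}\oplus A_{u_2},\qquad c=(c_1,c_2),\qquad c'=(c'_1,c'_2).
$$
By the uniqueness in that lemma, $(\pi,c_1,c'_1)$ restricted to $\ker c_2$ is
the first link, and $(\pi,c_2,c'_2)$ restricted to $\ker c_1$ is the second.
Put
$$
C=(c'_1,c_2),\qquad C'=(c_1,c'_2).
$$
Then $CC'=cc'$, so (\ref{eq:link}) holds for $C,C'$. The map $C$ is
surjective, because $c_2$ is surjective and $c'_1$ is surjective on
$\ker c_2$. Its kernel is the kernel of $c'_1$ on $\ker c_2$, which $\pi$
maps isomorphically onto $L_1$. In the same way, $C'$ is surjective and $\pi$
maps $\ker C'$ isomorphically onto $L_2$.
\end{proof}

\subsection{The Variety of Linear Spaces as a Retract}

For $L,L'\in F(K)$, let $U_{L,L'}(t)$ be the determinant of the pairing
$b_t$ on $L\times L'$. It has degree at most $s$ and is defined up to a
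scalar. When it is nonzero, we take it to be monic. The next proposition is
essentially contained in \cite[Lemma 3.4]{Re} and \cite[Theorem 1.3]{JS}. We
prove it in the form we need.

\begin{proposition}\label{prop:general}
Let $L\in F(k)$ and $0\ne h\in k[t]$. The spaces $L'$ for which $U=U_{L,L'}$
is admissible, of degree $s$ and prime to $h$ form a dense open subset of
$F$. For every $K$-point $L'$ of this subset, there is a $U$-link from $L$ to
$L'$ over $K$.
\end{proposition}

\begin{proof}
The conditions are open and $F$ is geometrically integral, so for density we
only need one such $L'$ over $\bar k$. Apply Lemma \ref{lem:span} $s$ times,
enlarging $\Sigma$ at each step. We obtain distinct
$\lambda_1,\dots,\lambda_s$ that are not roots of $h\Delta$, and
$y_j\in Q_{L,\lambda_j}$ such that the forms $b_\infty(\,\cdot\,,y_j)$ are a
basis of $L^*$. By (\ref{eq:formula}), the corresponding map $c'$ is an
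isomorphism on $L$. Hence $\ker c'$ has a basis $\ell_j+e_j$ with
$\ell_j\in L$, and
$$
b_t(\ell,\ell_j+y_j)=(t-\lambda_j)\,b_\infty(\ell,y_j),\qquad \ell\in L .
$$
So the vectors $\ell_j+y_j$ are independent. They span a point $L'$ of $F$
with $U_{L,L'}=\prod_j(t-\lambda_j)$.

Now let $L'$ be any $K$-point of the subset. Since $\deg U=s$, the pairing
$b_\infty$ on $L_K\times L'$ is perfect. Thus
$b_t(x,x')=b_\infty(x,(t-T)x')$ for an endomorphism $T$ of $L'$ with
characteristic polynomial $U$. As $U$ is separable, there is an isomorphism
$c:L'\to A_U$ with $c(Tx')=\tau c(x')$. Define an isomorphism
$c':L_K\to A_U$ by
$$
b_\infty(x,x')=\Tr\bigl(c'(x)\,c(x')\bigr).
$$
Take $W=L_K\oplus L'$ and $\pi(x,x')=x+x'$, and extend each of $c,c'$ by zero
on the other summand. Since $b_t(x+x',x+x')=2b_t(x,x')$, this is a $U$-link.
\end{proof}

\begin{theorem}\label{th:retract}
Let $L\in F(k)$.
\begin{itemize}
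\item[(a)] Suppose there is a $u_1$-link over $k$ from $L$ to some
$L_1\in F(k)$, and put $d=s+\deg u_1$. Then $\Psi_d$ has a rational section
$\sigma:F\dashrightarrow\Omega_d\subset Q_L^{(d)}$ over $k$, such that
$\sigma(L')$ lies over the polynomial $u_1U_{L_1,L'}$.
\item[(b)] The open set $\Omega_d$ is nonempty for every $d\ge1$. For every
$d\ge s$, the map $\Psi_d$ is dominant and generically smooth.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $K=k(F)$ and let $L'\in F(K)$ be the generic point. By Proposition
\ref{prop:general}, applied to $L_1$ and $h=u_1$, the polynomial
$U=U_{L_1,L'}$ is prime to $u_1$ and there is a $U$-link from $L_1$ to $L'$.
Reverse the given link and apply Proposition \ref{prop:compose}. We get a
$u_1U$-link from $L$ to $L'$. By Lemma \ref{lem:point}, it defines a
$K$-point of $\Omega_d$ mapped to $L'$. This is the required section.

(b) We may assume $k$ algebraically closed. By Lemma \ref{lem:span}, every
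point of $F$ has a reflection with $\lambda$ outside any given finite set.
By Proposition \ref{prop:compose} and induction, there are links of every
degree starting at $L$. So $\Omega_d\ne\emptyset$, and by (a) the map
$\Psi_d$ has a rational section for each $d\ge s$. Its differential is
surjective along the section, and both varieties are smooth.
\end{proof}

For $d=s$ and $u_1=1$ the two varieties have the same dimension, and $\sigma$
is the birational equivalence of \cite[Theorem 1.3]{JS}.

\section{Unirationality and Weak Approximation}\label{sec:appl}

\subsection{Unirationality over an Arbitrary Field}

Denote by $P_j$ the space of polynomials in $t$ of degree at most $j$.

\begin{lemma}\label{lem:squares}
Let $f_1,f_2,f_3\in k[t]$ be nonzero with $\gcd(f_1,f_2,f_3)=1$. Let
$\delta=\max\deg f_i$ and $e>\delta$. Then the map
$$
P_{2e}^3\to P_{4e+\delta},\qquad
(x_1,x_2,x_3)\mapsto f_1x_1^2+f_2x_2^2+f_3x_3^2,
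$$
is dominant and generically smooth.
\end{lemma}

\begin{proof}
We work over $\bar k$. First, $\sum f_iP_e=P_{e+\delta}$. Indeed, say
$\deg f_1=\delta$. Any $h\in P_{e+\delta}$ is congruent modulo $f_1$ to
$f_2z_2+f_3z_3$ with $z_2,z_3$ of degree less than $\delta$, and the quotient
of the difference by $f_1$ lies in $P_e$.

Choose $g_1,g_2,g_3$ of degree $e$, prime to each other and to $f_1f_2f_3$.
Put $g=g_1g_2g_3$ and $x_i=g/g_i$. At this point the differential is
$(w_i)\mapsto2\sum f_ix_iw_i$. Given $h\in P_{4e+\delta}$, choose
$w_i\in P_{e-1}$ with $f_ix_iw_i\equiv h$ modulo $g_i$. Then
$h-\sum f_ix_iw_i$ is divisible by $g$, and the quotient lies in
$P_{e+\delta}$. Write this quotient as $\sum f_iz_i$ with $z_i\in P_e$. Then
$$
h=\sum f_ix_i(w_i+g_iz_i),\qquad w_i+g_iz_i\in P_{2e},
$$
so the differential is surjective.
\end{proof}

\begin{proposition}\label{prop:symunirat}
Let $L\in F(k)$. For infinitely many $d$, the variety $Q_L^{(d)}$ is
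separably unirational over $k$.
\end{proposition}

\begin{proof}
The generic fibre of $Q_L$ is given by a nondegenerate form of rank $m\ge3$
over $k(t)$. Choose three pairwise orthogonal non-isotropic vectors
$\varepsilon_1,\varepsilon_2,\varepsilon_3$. Up to a common factor in
$k(t)^*$, their values are polynomials $f_1,f_2,f_3$ as in Lemma
\ref{lem:squares}. Take any $e>\delta$ and put $d=4e+\delta$. Dividing
$\sum f_ix_i^2$ by its leading coefficient, we obtain a smooth morphism
$P^\circ\to H_d$ from a dense open subset $P^\circ\subset P_{2e}^3$. Thus
$$
Z=P^\circ\times_{H_d}Q_L^{(d)}
$$
is integral, and its projection to $Q_L^{(d)}$ is smooth and dominant. It
remains to show that $Z$ is rational.

Let $K=k(P^\circ)$, let $(x_1,x_2,x_3)$ be the generic point, and let
$u\in H_d(K)$ be its image. By dominance, $u$ is prime to every nonzero
polynomial in $k[t]$, so $A_u$ is a $k(t)$-algebra. The vector
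$\sum x_i(\tau)\varepsilon_i$ is isotropic. It is nonzero over each field
factor of $A_u$, since $x_1$ and $x_2$ are coprime. Hence the generic fibre
of $Z\to P^\circ$ has a $K$-point, and by Section \ref{sec:sym} it is
rational over $K$. The field $K$ is purely transcendental over $k$.
\end{proof}

\begin{theorem}\label{th:unirat}
Let $X\subset\mathbf P^N$ be a smooth complete intersection of two quadrics
over a field $k$ of characteristic not $2$, and let $N\ge2r+4$. The following
are equivalent:
\begin{itemize}
\item[(i)] $F_r(X)$ has a $k$-point;
\item[(ii)] $F_r(X)$ is unirational over $k$;
\item[(iii)] $F_r(X)$ is separably unirational over $k$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by the Lang--Nishimura
lemma, since $F$ is projective. Given $L\in F(k)$, choose $d\ge s$ as in
Proposition \ref{prop:symunirat}. Compose a separable parametrization of
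$Q_L^{(d)}$ with $\Psi_d$. By Theorem \ref{th:retract}(b), the composite is
dominant and generically smooth.
\end{proof}

\subsection{Zero-Cycles of Large Degree on the Conic Bundle}\label{sec:conic}

In this section $k$ is a number field, $m=3$ and $L\in F(k)$. We choose the
generators of the pencil so that $b_\infty$ is nondegenerate. Then
$\deg\Delta=n$. Let $\Delta_i$ be the monic irreducible factors of $\Delta$,
and let $\theta_i$ be the class of $t$ in $K_i=k[t]/(\Delta_i)$.

By the smoothness of $X$, the map $V[t]\to L^*[t]$ induced by $b_t$ is
surjective. Its kernel modulo $L[t]$ is a free $k[t]$-module of rank $3$. Let
$G(t)$ be the Gram matrix of $b_t$ on this module, so that $Q_{L,\lambda}$ is
the conic with matrix $G(\lambda)$. In a basis of $V[t]$ adapted to $L[t]$
and to the kernel, the matrix of $b_t$ is block anti-triangular. This gives
$$
\det G=\kappa\Delta,\qquad \kappa\in k^*.
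$$
Since $\Delta$ is separable, $G(\theta_i)$ has rank $2$. It is therefore
congruent over $K_i$ to $\kappa_i\,\mathrm{diag}(1,-a_i,0)$ for some
$\kappa_i,a_i\in K_i^*$.

Fix a finite set $S_0$ of places of $k$, containing the archimedean and the
dyadic ones, such that the following holds outside $S_0$. The coefficients of
$G$ and of the $\Delta_i$ are integral. The elements $\kappa,\kappa_i,a_i$
and the discriminant of $\Delta$ are units. The congruences above are given
by invertible integral matrices.

\begin{lemma}\label{lem:local}
Let $v\notin S_0$, and let $M$ be a finite extension of $k_v$ with normalized
valuation $\val$. Let $\lambda\in M$ be integral, with $\Delta(\lambda)\ne0$,
and suppose that $Q_{L,\lambda}$ has no $M$-point. Then for some $i$ there is
a $k$-embedding $K_i\to M$ under which $\val(\lambda-\theta_i)$ is positive
and odd, and $a_i$ is not a square.
\end{lemma}

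\begin{proof}
A unimodular ternary form over $M$ is isotropic, so $\val\,\Delta(\lambda)>0$.
By Hensel's lemma, $\lambda$ is congruent to a root in $M$ of some
$\Delta_i$. This gives the embedding, and
$\val\,\Delta(\lambda)=\val(\lambda-\theta_i)$. The matrices $G(\lambda)$ and
$G(\theta_i)$ have the same reduction. Hence $G(\lambda)$ is the orthogonal
sum of a unimodular binary form of determinant $-a_i$, up to squares, and a
form $\langle\eta\rangle$ with $\val\,\eta=\val(\lambda-\theta_i)$. If $a_i$
is a square, the binary form is isotropic. If $\val\,\eta$ is even, the sum
is equivalent over $M$ to a unimodular ternary form.
\end{proof}

The next proposition is a version of Salberger's approximation argument
\cite{Sa}.

\begin{proposition}\label{prop:approx}
Let $d\ge2n$, let $S\supset S_0$ be a finite set of places, and let
$z_v=(u_v,y_v)\in Q_L^{(d)}(k_v)$ for $v\in S$. Suppose that for every $i$
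\begin{equation}\label{eq:sum}
\sum_{v\in S}\ \sum_{w\mid v}\inv_w\bigl(u_v(\theta_i),a_i\bigr)=0,
\end{equation}
where $w$ runs over places of $K_i$. Then there are $k$-points of $Q_L^{(d)}$
arbitrarily close to $z_v$ at all $v\in S$ simultaneously.
\end{proposition}

\begin{proof}
By Tsen's theorem, $G$ is isotropic over $k'(t)$ for some finite extension
$k'/k$. Choose a place $v_0\notin S$ that splits completely in $k'$, and put
$S^+=S\cup\{v_0\}$.

\smallskip

{\it Step 1: the values at the roots of $\Delta$.}
Apply (B) over $K_i$. By (\ref{eq:sum}), there is $p_i\in K_i^*$ such that
$u_v(\theta_i)/p_i$ is a local norm from $R_i=K_i[z]/(z^2-a_i)$ at the places
over each $v\in S$, and $p_i$ is a local norm at all other places. These
properties persist when $p_i$ is multiplied by the norm of an element
$\xi\in R_i^*$.

For $v\notin S^+$, the condition that $p_iN(\xi)$ be integral defines an open
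neighbourhood of $0$ in $R_i\otimes k_v$, which contains the standard lattice
for almost all $v$. Apply (A) to $R_i$, and replace $p_i$ by $p_iN(\xi)$. We
may thus assume that $p_i$ is integral outside $S^+$, and as close as we wish
to $u_v(\theta_i)$ for $v\in S$.

\smallskip

{\it Step 2: the polynomial.}
Let $\rho\in k[t]$ be the polynomial of degree less than $n$ with
$\rho(\theta_i)=p_i$ for all $i$. It is integral outside $S^+$, because the
discriminant of $\Delta$ is a unit there. For $v\in S$, division with
remainder gives $u_v=\rho_v+\Delta h_v$. Here $h_v$ is monic of degree $d-n$,
and $\rho$ is close to $\rho_v$.

Let $S'$ be the finite set of places $v\notin S^+$ over which some $p_i$ is
not a unit. For $v\in S'$, the derivative $\Delta'$ is invertible in
$\mathcal O_v[t]/(\Delta)$. Since $d-n\ge n$, we can choose a monic
$h_v\in\mathcal O_v[t]$ of degree $d-n$ with
$$
\rho'+\Delta'h_v\equiv1\pmod\Delta .
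$$
By (A), there is a monic $h\in k[t]$ of degree $d-n$ that is integral outside
$S^+$ and close to $h_v$ for $v\in S\cup S'$. Put $u=\rho+\Delta h$. This
polynomial is close to $u_v$ for $v\in S$, hence admissible. It is integral
outside $S^+$, and $u(\theta_i)=p_i$. Moreover, $u'(\theta_i)$ is a unit at
all places over $S'$.

\smallskip

{\it Step 3: local points.}
We claim that the conic $Q_{L,\tau}$ has a point over every completion $M$ of
every field factor of $A_u$. Let $v$ be the place of $k$ below $M$, and let
$\lambda\in M$ be the image of $\tau$.

Let $v\in S$. The morphism $Q_L^{(d)}\to H_d$ is smooth. By the implicit
function theorem, its fibre over $u$ has a $k_v$-point $z'_v$ close to $z_v$.
This gives an $M$-point of the conic.

Let $v=v_0$. Then $G$ has a primitive isotropic vector in $k_v[t]^3$, and we
evaluate it at $\lambda$.

Let $v\notin S^+$. Then $\lambda$ is integral. Suppose there is no $M$-point,
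and take the embedding $K_i\to M$ of Lemma \ref{lem:local}. The element
$p_i=u(\theta_i)-u(\lambda)$ has positive valuation, so $v\in S'$ and
$u'(\theta_i)$ is a unit. By Taylor's formula,
$\val\,p_i=\val(\lambda-\theta_i)$, which is odd. As $a_i$ is a non-square
unit, $(p_i,a_i)\ne0$ over $M$. But by Step 1 this class already vanishes
over the completion of $K_i$ contained in $M$. This proves the claim.

\smallskip

By the Hasse--Minkowski theorem, the conic has an $A_u$-point. So the fibre
of $Q_L^{(d)}$ over $u$ is a smooth rational variety, and it satisfies weak
approximation. Choose a $k$-point on it close to $z'_v$ for all $v\in S$.
\end{proof}

\subsection{The Salberger--Skorobogatov Theorem in Higher Dimensions}

\begin{theorem}\label{th:BM}
Let $X\subset\mathbf P^N$ be a smooth complete intersection of two quadrics
over a number field $k$, and let $N\ge2r+4$. If $F_r(X)(k)$ is nonempty, then
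it is dense in the Brauer--Manin set $F_r(X)(\mathbf A_k)^{\Br}$.
\end{theorem}

\begin{proof}
For $N\ge2r+5$, the variety $F$ satisfies weak approximation by
\cite[Corollary 3.10]{JS}. Let $N=2r+4$. Fix $L\in F(k)$ and keep the
notation of Section \ref{sec:conic}.

By Proposition \ref{prop:symunirat}, there is $e\ge2n$ such that the
$k$-points of $Q_L^{(e)}$ are Zariski dense. By Theorem \ref{th:retract}(b),
one of them lies in $\Omega_e$. It gives a link of degree $e$ over $k$
starting at $L$. Put $d=e+s$. By Theorem \ref{th:retract}(a), there are a
dense open set $F^\circ\subset F$ and a $k$-morphism
$$
\sigma:F^\circ\to\Omega_d,\qquad \Psi_d\circ\sigma=\mathrm{id}.
$$
Let $u\in H_d(F^\circ)$ be the polynomial of $\sigma$. The functions
$u(\theta_i)$ are invertible on $F^\circ_{K_i}$, so we have classes
$$
\beta_i=\cor_{K_i/k}\bigl(u(\theta_i),a_i\bigr)\in\Br\,F^\circ .
$$
They generate a finite group $\mathcal B$. We show that every adelic point
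$(L_v)$ orthogonal to $\mathcal B\cap\Br\,F$ lies in the closure of $F(k)$.

The set $F^\circ(k_v)$ is dense in $F(k_v)$, and evaluation of a Brauer class
is locally constant. So we may assume that all $L_v$ lie in $F^\circ$. Let
$S_1\supset S_0$ be a finite set of places at which we wish to approximate.
By (C), after changing some $L_v$ with $v\notin S_1$, there is a finite set
$S\supset S_1$ with
$$
\sum_{v\in S}\inv_v\,\beta_i(L_v)=0\qquad\text{for all }i .
$$
Corestriction preserves local invariants, so the points $z_v=\sigma(L_v)$
satisfy (\ref{eq:sum}). By Proposition \ref{prop:approx}, there is a
$k$-point $z$ close to $z_v$ for all $v\in S$. It lies in the open set
$\Omega_d$. Then $\Psi_d(z)\in F(k)$ is close to $\Psi_d(z_v)=L_v$ for all
$v\in S_1$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{th:BM}, the variety $F_r(X)$ satisfies
weak approximation outside a finite set of places, and $F_r(X)(k)$ is not
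thin. If the discriminant of the pencil is irreducible over $k$, then
$F_r(X)$ satisfies weak approximation.
\end{corollary}

\begin{proof}
Weak approximation outside a finite set implies that $F(k)$ is not thin
\cite[Theorem 3.5.7]{Se}. For the other statements we may assume $N=2r+4$.
The classes in the finite group $\mathcal B\cap\Br\,F$ vanish on $F(k_v)$ for
almost all $v$. Taking $L_v=L$ at the remaining places, we get the first
statement from the proof of Theorem \ref{th:BM}.

Let $\alpha\in\Br\,k(t)$ be the class of the conic $G$. On $\mathbf A^1$ it
has residue $a_i$ at $\Delta_i$, and no other residues. By Faddeev's exact
sequence,
\begin{equation}\label{eq:faddeev}
\alpha=\alpha_0+\sum_i\cor_{K_i/k}(t-\theta_i,a_i),\qquad\alpha_0\in\Br\,k .
\end{equation}
Let $(u,y)$ be the value of $\sigma$ at the generic point of $F$. The class
$\alpha$ vanishes at $\tau\in A_u$, since the conic has the point $y$ there.
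Evaluate (\ref{eq:faddeev}) at $\tau$ and corestrict from $A_u$ to $k(F)$.
The norm of $\tau-\theta_i$ is $(-1)^du(\theta_i)$, so $\sum_i\beta_i$ comes
from $\Br\,k$. If $\Delta$ is irreducible, then $\mathcal B$ consists of
constant classes and imposes no condition.
\end{proof}

The Brauer--Manin condition in Theorem \ref{th:BM} is needed for every $r$.

\begin{example}\label{ex:failure}
{\rm Let $k=\mathbf Q$ and $n=2r+5$. Let $\theta_1,\dots,\theta_n$ be the
numbers $-2,-1,1,2,3,\dots,n-2$, and put
$$
\Delta=\prod_i(t-\theta_i),\qquad
b_t(x,x)=\sum_{i=1}^n(t-\theta_i)\,\frac{\theta_i^2-5}{\Delta'(\theta_i)}\,x_i^2 .
$$
We have $\sum_i\theta_i^j/\Delta'(\theta_i)=0$ for $0\le j\le n-2$. Hence the
vectors $(p(\theta_i))_i$ with $p\in P_r$ form a point $L\in F(\mathbf Q)$.
The determinant of the nondegenerate part of $b_{\theta_i}$ gives
$a_i=\prod_{j\ne i}(\theta_j^2-5)$ up to squares. At $\theta_i=\pm1$ this is
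the same negative number $a$.

The class $(t^2-1,a)$ is ramified on $\mathbf P^1$ only at $t=\pm1$, where it
has the same residue as the class of the conic. It is therefore unramified
over the function field of $Q_L$. Evaluate it on the zero-cycle
$\sigma(L')\in Q_L^{(s)}$, for generic $L'$, and corestrict. Corestriction
preserves unramified classes, so
$$
\beta=\bigl(U_{L,L'}(1)\,U_{L,L'}(-1),\,a\bigr)\in\Br\,F .
$$
The form $b_\lambda$ has signature $\pm1$ both for $|\lambda|<1$ and for
$\lambda>n-2$. So $Q_{L,\lambda}$ has real points in both ranges. Choose $s$
general real points of $Q_L$ over these ranges, with either none or exactly
one of them over $(-1,1)$. Since $\sigma$ is birational, we obtain two points
of $F(\mathbf R)$ at which $\beta$ takes different values. Thus $F$ does not
satisfy weak approximation.}
\end{example}

\section{Conclusion}\label{sec:concl}

For maximal linear spaces in $\mathbf P^{2g+1}$, reflections turn effective
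divisors of any degree on a hyperelliptic curve into points of an Abelian
variety. For non-maximal spaces, they turn general effective zero-cycles of
any degree on a quadric bundle into points of a Fano variety. Theorems
\ref{th:unirat} and \ref{th:BM} follow because the degree can be taken as
large as one likes.

The construction needs one rational $r$-plane to start from. It does not
address the Hasse principle, which Colliot-Th\'el\`ene's conjecture predicts
for $N\ge2r+5$, see \cite{BCR}. We have also left out characteristic $2$,
where Lemma \ref{lem:squares} fails.

\subsection*{Table of Notations}

\begin{itemize}
\item[$F$\quad] the variety $F_r(X)$ of $r$-planes on $X\subset\mathbf P^N$
\item[$n,s,m$\quad] the numbers $N+1$, $r+1$ and $n-2s$
\item[$b_t,\Delta$\quad] the pencil of bilinear forms and its monic
determinant
\item[$H_d$\quad] the variety of admissible polynomials of degree $d$
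\item[$A_u,\tau$\quad] the algebra $K[t]/(u)$ and the class of $t$ in it
\item[$Q_L$\quad] the hyperbolic reduction of the pencil along $L$
\item[$Q_L^{(d)}$\quad] the unordered $d$-tuples of points of $Q_L$ in
distinct fibres
\item[$\Psi_d$\quad] the composite reflection, defined on
$\Omega_d\subset Q_L^{(d)}$
\item[$U_{L,L'}$\quad] the monic determinant of $b_t$ on $L\times L'$
\end{itemize}

\end{document}
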